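\documentclass[oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\limF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Ard}{Ardeg}

\title[The approximate Ramsey property and extreme amenability]{A direct proof of the
approximate Ramsey criterion for homeomorphism groups of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyer proved that a transitive projective Fra\"iss\'e category has the approximate Ramsey
property if and only if the closed group of homeomorphisms induced by its limit is
extremely amenable. We give a short proof that works directly from the fixed point
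definition of extreme amenability. The same two lemmas also give a self-contained proof of
Iyer's criterion for metrizability of the universal minimal flow.
\end{abstract}
\maketitle

\section{Introduction}

A \textbf{flow} of a topological group $G$ is a continuous action of $G$ on a nonempty
compact Hausdorff space. It is \textbf{minimal} if all orbits are dense. Every minimal flow
is a factor of the \textbf{universal minimal flow} $\mathcal{M}(G)$. The group is
\textbf{extremely amenable} if each of its flows has a fixed point, or equivalently if
$\mathcal{M}(G)$ is a point. Kechris, Pestov and Todorcevic \cite{kpt} showed that for the
automorphism group of a Fra\"iss\'e limit, this is a Ramsey property of the finite
substructures.

Homeomorphism groups of continua can be reached from finite structures through the
\textbf{projective Fra\"iss\'e limits} of Irwin and Solecki \cite{irwin_solecki}. A
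suitable category $\F$ of finite graphs has a profinite limit $\limF$. If the edge relation
of $\limF$ is transitive, collapsing the edges gives a compact metrizable space $F$ and a
homomorphism $\Phi:\Aut(\limF)\to\Homeo(F)$. Iyer \cite{iyer} introduced the
\textbf{approximate Ramsey property} (Definition \ref{defn_arp}) and proved the following.

\begin{thm}[Iyer]\label{thm_intro}
A transitive projective Fra\"iss\'e category $\F$ has the approximate Ramsey property if
and only if the subgroup $\overline{\Phi[\Aut(\limF)]}$ of $\Homeo(F)$ is extremely
amenable.
\end{thm}

Our purpose is to give a simpler proof. The proof in \cite{iyer} rests on Barto\v{s}ov\'a's
characterization of extreme amenability by syndetic sets, and on the invariance of
$\mathcal{M}(G)$ under passing to dense subgroups. It translates between colorings and
separated syndetic sets, and uses K\"onig's lemma twice. None of this is needed here. A
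finite cover of a flow is itself a coloring (Lemma \ref{lem_cover}). Conversely, if the
approximate Ramsey property fails, then the distance functions to the color classes of bad
colorings accumulate in a flow with no fixed point (Lemma \ref{lem_bad}). The only outside
input is the existence and homogeneity of $\limF$. The proof of Theorem \ref{thm_intro} is
complete at the end of Section \ref{sec_ea}.

The tools are not new. Coloring by the pieces of a cover of a flow belongs to the circle of
ideas around finite oscillation stability; see \cite{kpt} and
\cite[Theorem 2.1.11]{pestov}. Lipschitz colorings, and limits of bad ones, appear in the
correspondence of Melleray and Tsankov for metric Fra\"iss\'e classes
\cite[Proposition 3.4 and Theorem 3.10]{mt}, which is the closest precedent for our
argument. What we add is the observation that these tools apply directly to Iyer's discrete
colorings. Taking distance functions \emph{before} passing to the limit means that the bad
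colorings never have to be made coherent, and that the radius $1$ in Iyer's definition is
obtained exactly.

Iyer also showed, in analogy with a theorem of Zucker \cite{zucker}, that the universal
minimal flow is metrizable exactly when all approximate Ramsey degrees are finite. We state
our two lemmas for arbitrary degrees, and derive this result in Section \ref{sec_umf}
without citing the Domat--Iyer--Shinko criterion used in \cite{iyer}. One step there is an
argument of Ben Yaacov, Melleray and Tsankov \cite{bmt}, which we reproduce. We do not
revisit the application in \cite{iyer} to the universal pseudo-solenoid. Boro\'nski and
Kwiatkowska \cite{bk} have extended it to all pseudo-solenoids by other methods.

\subsection{Notation}
Composition is written as juxtaposition. The letters $d$ and $r$ denote positive integers,
and $[d]=\{1,\dots,d\}$.

\section{Projective Fra\"iss\'e limits}

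\subsection{Background}
The setting is that of \cite{iyer}, which follows \cite{irwin_solecki,pan_sol}. The objects
of a \textbf{projective Fra\"iss\'e category} $\F$ are finite structures, countably many up
to isomorphism, each with a distinguished reflexive symmetric relation $R$. Its morphisms
are certain structure-preserving surjections, and $\Epi(B,A)$ is the finite set of
morphisms $B\to A$. The category is required to have the joint projection and projective
amalgamation properties.

The \textbf{limit} of $\F$ is an inverse limit $\limF=\varprojlim A_n$ of a sequence in
$\F$, with surjective projections $\pi_n:\limF\to A_n$. It is a compact metrizable space,
and $xR^{\limF}y$ means that $\pi_n(x)\,R\,\pi_n(y)$ for all $n$. The set $\Epi(\limF,A)$
consists of the maps $e\pi_n$ with $e\in\Epi(A_n,A)$. Thus each of its members is a
continuous $R$-preserving surjection that \textbf{factors through} $\pi_n$, in this sense,
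for all large $n$. The group $\Gamma=\Aut(\limF)$ consists of $R^{\limF}$-preserving
homeomorphisms, and acts on $\Epi(\limF,A)$ by precomposition. We use the basic theorem of
the subject in the following form; see also \cite[Proposition A.1]{poor_solecki}.

\begin{thm}[Irwin--Solecki \cite{irwin_solecki}]\label{thm_is}
For each $A\in\F$ the set $\Epi(\limF,A)$ is nonempty, and for any two of its members
$\alpha,\alpha'$ there is $g\in\Gamma$ with $\alpha g=\alpha'$.
\end{thm}

The second assertion is called \textbf{homogeneity}.\footnote{In \cite{iyer} the limit is
specified by the extension property: given $\alpha:\limF\to A$ and $t:B\to A$, there is
$\beta:\limF\to B$ with $t\beta=\alpha$. Homogeneity follows by the usual back-and-forth.
Start with $\alpha_0=\alpha$ and $\alpha'_0=\alpha'$. For even $j$, write
$\alpha_j=t_j\pi_n$ with $n>j$, put $\alpha_{j+1}=\pi_n$, and find $\alpha'_{j+1}$ with
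$t_j\alpha'_{j+1}=\alpha'_j$. For odd $j$, exchange the roles. Each sequence contains
$\pi_n$ for arbitrarily large $n$, so they induce isomorphisms $\theta,\theta'$ of $\limF$
onto the inverse limit of the $t_j$. Take $g=\theta^{-1}\theta'$.}

\subsection{Approximate Ramsey property}
For maps $e,e'$ from one set into $A\in\F$, write $e\sim e'$ if $e(x)\,R\,e'(x)$ for all
$x$. This says that their uniform distance in the graph metric of $A$ is at most $1$. If
$\gamma$ is a surjection onto their domain, then $e\sim e'$ if and only if
$e\gamma\sim e'\gamma$.

\begin{defn}[Iyer]\label{defn_arp}
An object $A$ has \textbf{approximate Ramsey degree} at most $r$, written $\Ard(A)\le r$,
if for all $B\in\F$ and all $d$ there is $C\in\F$ with the following property. For each
$\chi:\Epi(C,A)\to[d]$ there are $f\in\Epi(C,B)$ and $I\subseteq[d]$ with $|I|\le r$ such
that
\begin{equation}\label{eqn_ramsey}
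\text{for every $e\in\Epi(B,A)$ there is $e'\in\chi^{-1}(I)$ with $ef\sim e'$.}
\end{equation}
We write $\Ard(A)>r$ for the negation. The category has the \textbf{approximate Ramsey
property} if $\Ard(A)\le1$ for all $A\in\F$.
\end{defn}

\subsection{Transitive limits and their homeomorphism groups}
From now on $\F$ is \textbf{transitive}, meaning that $R^{\limF}$ is an equivalence
relation. Let $q:\limF\to F=\limF/R^{\limF}$ be the quotient map, and let $d_F\le1$ be a
compatible metric on $F$. Each $g\in\Gamma$ induces the homeomorphism $\bar g=\Phi(g)$ of
$F$ with $\bar gq=qg$. The topology of $\Homeo(F)$ is given by the right-invariant metric
\[
\rho(g,h)=\max_{x\in F}d_F(gx,hx)\le 1.
\]

\begin{lem}\label{lem_close}
\leavevmode
\begin{enumerate}[(a)]
\item For each $\alpha\in\Epi(\limF,A)$ there is $\varepsilon\in(0,1]$ such that, for
$g,h\in\Gamma$, $\rho(\bar g,\bar h)<\varepsilon$ implies $\alpha g\sim\alpha h$.
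\item For each $\varepsilon>0$ there are $A\in\F$ and $\alpha\in\Epi(\limF,A)$ such that,
for $g,h\in\Gamma$, $\alpha g\sim\alpha h$ implies $\rho(\bar g,\bar h)<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous function $D(x,y)=d_F(qx,qy)$ on $\limF^2$ has zero set $R^{\limF}$, and
$\rho(\bar g,\bar h)=\max_xD(gx,hx)$. For (a), the compact set
$\{(x,y):\neg\,\alpha(x)R\alpha(y)\}$ misses $R^{\limF}$, so $D$ has a positive lower bound
on it. For (b), the compact sets $\{(x,y):\pi_n(x)R\pi_n(y)\}$ decrease to $R^{\limF}$, so
one of them lies in the open set $\{D<\varepsilon\}$. Take $\alpha$ to be that $\pi_n$.
\end{proof}

\section{Topological dynamics}

For the rest of the paper, $G$ is any subgroup of $\Homeo(F)$ that contains $\Phi[\Gamma]$
as a dense subgroup. Let $V_\varepsilon=\{g\in G:\rho(g,1)<\varepsilon\}$. By right
invariance, $V_\varepsilon$ is symmetric, and $\rho(g,h)<\varepsilon$ if and only if
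$g\in V_\varepsilon h$.

Let $L$ be the set of $1$-Lipschitz functions $(G,\rho)\to[0,1]$. It is compact in the
topology of pointwise convergence. It contains the distance function $\rho(\cdot,H)$ of
every $H\subseteq G$, where $\rho(\cdot,\emptyset)=1$. Since $\rho$ is right-invariant, $G$
acts on $L$ by $(gu)(h)=u(hg)$. The inequality
\[
|(gu)(h)-(g_0u_0)(h)|\le\rho(hg,hg_0)+|u(hg_0)-u_0(hg_0)|
\]
shows that this action is jointly continuous. So $L$ and its powers are flows. A fixed point
$u\in L$ is a constant function, because $u(g)=(gu)(1)=u(1)$.

\section{Combinatorics on the group}

The first lemma turns a cover of a flow into a coloring, and the second turns colorings into
a point of a flow. Theorem \ref{thm_intro} needs only the case $r=1$.

\begin{lem}\label{lem_cover}
For each $\varepsilon>0$ there is $A\in\F$ with the following property. Suppose that
$\Ard(A)\le r$, that $X=U_1\cup\dots\cup U_d$ is a $G$-flow, and that $K\subseteq\Gamma$ is
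finite. Then there are $x\in X$ and $I\subseteq[d]$ with $|I|\le r$ such that
\[
\bar kx\in\bigcup_{i\in I}V_\varepsilon U_i\qquad\text{for all }k\in K.
\]
\end{lem}

\begin{proof}
Take $\alpha:\limF\to A$ from Lemma \ref{lem_close}(b). Let $\beta:\limF\to B$ be a
projection $\pi_n$ through which all $\alpha k$, $k\in K$, factor. Let $C$ be given by
Definition \ref{defn_arp} for $B$ and $d$, and fix $\gamma\in\Epi(\limF,C)$ and $x_0\in X$.

For each $e'\in\Epi(C,A)$, use homogeneity to choose $h_{e'}\in\Gamma$ with
$\alpha h_{e'}=e'\gamma$. Then choose a color $\chi(e')$ with
$\bar h_{e'}x_0\in U_{\chi(e')}$. Let $f$ and $I$ satisfy \eqref{eqn_ramsey} for $\chi$,
and choose $g\in\Gamma$ with $\beta g=f\gamma$.

Given $k\in K$, write $\alpha k=e\beta$ with $e\in\Epi(B,A)$, and take
$e'\in\chi^{-1}(I)$ with $ef\sim e'$. Then
\[
\alpha kg=ef\gamma\sim e'\gamma=\alpha h_{e'}.
\]
Hence $\bar k\bar g\in V_\varepsilon\bar h_{e'}$, and so
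$\bar k\bar gx_0\in V_\varepsilon U_{\chi(e')}$. Thus $x=\bar gx_0$ works.
\end{proof}

\begin{lem}\label{lem_bad}
For each $A\in\F$ there is $\varepsilon>0$ with the following property. If $\Ard(A)>r$,
then there are $d$, a finite set $K\subseteq\Gamma$, and $u\in L^d$ such that
\begin{equation}\label{eqn_bad}
\min_{i\in[d]}u_i(g)=0\qquad\text{and}\qquad
\max_{k\in K}\,\min_{i\in I}u_i(\bar kg)\ge\varepsilon
\end{equation}
for all $g\in G$ and all $I\subseteq[d]$ with $1\le|I|\le r$.
\end{lem}

\begin{proof}
Fix $\alpha\in\Epi(\limF,A)$ and take $\varepsilon$ from Lemma \ref{lem_close}(a). Since
$\Ard(A)>r$, there are $B$, $d$ and colorings $\chi_n:\Epi(A_n,A)\to[d]$, one for each $n$,
for which \eqref{eqn_ramsey} fails whenever $f\in\Epi(A_n,B)$ and $|I|\le r$. Fix
$\beta\in\Epi(\limF,B)$. By homogeneity there is a finite $K\subseteq\Gamma$ with
$\alpha K=\Epi(B,A)\beta$. Define $u^n\in L^d$ by
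\[
u^n_i=\rho(\cdot,H^n_i),\qquad
H^n_i=\{\bar h:h\in\Gamma,\ \alpha h\in\chi_n^{-1}(i)\,\pi_n\}.
\]

Let $g\in\Gamma$, and let $n$ be so large that $\alpha g$ and $\beta g$ factor through
$\pi_n$, say $\beta g=f\pi_n$. We check that $u^n$ satisfies \eqref{eqn_bad} at $\bar g$.
The first condition holds because $\bar g$ lies in some $H^n_i$. For the second, given $I$,
take $e\in\Epi(B,A)$ such that $ef\not\sim e'$ for all $e'\in\chi_n^{-1}(I)$, and take
$k\in K$ with $\alpha k=e\beta$. Then
\[
\alpha kg=ef\pi_n\not\sim e'\pi_n\qquad\text{for all }e'\in\chi_n^{-1}(I).
\]
By the choice of $\varepsilon$, this gives $u^n_i(\bar k\bar g)\ge\varepsilon$ for all
$i\in I$.

For fixed $g$, condition \eqref{eqn_bad} is closed in $u$. So a cluster point $u$ of the
sequence $(u^n)$ in the compact space $L^d$ satisfies it at every point of $\Phi[\Gamma]$.
By continuity of the $u_i$ and density, $u$ satisfies it at every point of $G$.
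\end{proof}

\section{Main theorems}

Both theorems below concern the group $G$ fixed above. The choice
$G=\overline{\Phi[\Gamma]}$ gives Theorem \ref{thm_intro}. The choice $G=\Phi[\Gamma]$
gives the versions in \cite[Section 5]{iyer} for $\Gamma$ with the topology pulled back by
$\Phi$. Indeed, in that topology $\ker\Phi$ lies in every neighborhood of $1$, so it acts
trivially on every flow.

\subsection{Extreme amenability}\label{sec_ea}

\begin{thm}\label{thm_ea}
The category $\F$ has the approximate Ramsey property if and only if $G$ is extremely
amenable.
\end{thm}

\begin{proof}[Proof of $\implies$]
Suppose that $X$ is a flow with no fixed point. Stabilizers are closed and $\Phi[\Gamma]$
is dense, so each $x\in X$ is moved by $\bar k$ for some $k\in\Gamma$. Choose an open
$W\ni x$ with $\bar kW\cap W=\emptyset$, and then an open $U\ni x$ and $\varepsilon>0$ with
$V_\varepsilon U\subseteq W$. By compactness we obtain a cover $X=U_1\cup\dots\cup U_d$,
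elements $k_i\in\Gamma$, and a single $\varepsilon>0$ such that
\[
\bar k_iV_\varepsilon U_i\cap V_\varepsilon U_i=\emptyset\qquad\text{for all }i\in[d].
\]
Lemma \ref{lem_cover}, with $r=1$ and $K=\{1,k_1,\dots,k_d\}$, gives $x$ and $i$ such that
both $x$ and $\bar k_ix$ lie in $V_\varepsilon U_i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of $\impliedby$]
Suppose that $\Ard(A)>1$ for some $A$, and take $\varepsilon,d,K$ from Lemma \ref{lem_bad}
with $r=1$. The set of $u\in L^d$ that satisfy \eqref{eqn_bad} for all $g\in G$ and all
singletons $I$ is nonempty, closed and invariant, so it is a flow. A fixed point would be a
tuple of constants. By \eqref{eqn_bad}, one of them would be $0$ and all of them would be
at least $\varepsilon$. So this flow has no fixed point.
\end{proof}

\subsection{Metrizability of the universal minimal flow}\label{sec_umf}

\begin{thm}[Iyer]\label{thm_umf}
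Every object of $\F$ has finite approximate Ramsey degree if and only if $\mathcal{M}(G)$
is metrizable.
\end{thm}

\begin{proof}[Proof of $\implies$]
Let $X=\mathcal{M}(G)$ and $\varepsilon>0$, and write $V=V_\varepsilon$. Take $A$ from
Lemma \ref{lem_cover} and $r$ with $\Ard(A)\le r$. We first show that $X$ has no nonempty
open subsets $W_1,\dots,W_{r+1}$ for which the sets $U_j=VW_j$ are pairwise disjoint. (This
is the analogue for flows of the Domat--Iyer--Shinko condition stated in \cite{iyer}.)

Suppose otherwise, and let $U_{r+2}$ be the complement of $U_1\cup\dots\cup U_{r+1}$. By
minimality, density and compactness, there is a finite $K\subseteq\Gamma$ such that
$\Phi[K]x$ meets every $W_j$, for every $x\in X$. Take $x$ and $I$ from Lemma
\ref{lem_cover}, and let $j\in[r+1]\setminus I$. Then $W_j$ meets $VU_i$ for some $i\in I$.
As $V$ is symmetric, $U_j$ meets $U_i$, a contradiction.

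For $\delta>0$, let $E_{\varepsilon,\delta}$ be the set of continuous $\phi:X\to[0,1]$ such
that $|\phi(vx)-\phi(x)|\le\delta$ for all $v\in V$ and $x\in X$. Call $x$ and $y$
\emph{far} if $|\phi(x)-\phi(y)|>2\delta$ for some $\phi\in E_{\varepsilon,\delta}$. Far
points have neighborhoods $W,W'$ with $VW\cap VW'=\emptyset$. So a set of pairwise far
points has at most $r$ elements. If $P$ is a maximal such set, then
\[
\|\phi-\psi\|_\infty\le4\delta+\max_{y\in P}|\phi(y)-\psi(y)|
\qquad\text{for }\phi,\psi\in E_{\varepsilon,\delta}.
\]
Hence $E_{\varepsilon,\delta}$ has a finite $5\delta$-net. By compactness of $X$ and
continuity of the action, $C(X,[0,1])=\bigcup_{n\ge1}E_{1/n,\delta}$ for every $\delta>0$.
So $C(X,[0,1])$ is separable, and $X$ is metrizable.
\end{proof}

\begin{proof}[Proof of $\impliedby$]
Let $z\in L^L$ be the point with $z_u=u$ for all $u\in L$, and let $S=\overline{Gz}$. (This
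is a model of the Samuel compactification of $G$.) For $u\in L$, the formula
$\hat u(p)=p_u(1)$ defines a continuous function on $S$ with $\hat u(gz)=u(g)$. Define a
pseudometric on $S$ by
\[
\partial(p,p')=\sup_{u\in L}|\hat u(p)-\hat u(p')|.
\]
Following \cite[Section 2]{bmt}, we show that $p_n\to p$ in $S$ implies
$\partial(p_n,p)\to0$.

If not, then along a subsequence there are $\delta>0$ and $u_n\in L$ with
$|\hat u_n(p_n)-\hat u_n(p)|>2\delta$. The functions $w_n=|u_n-\hat u_n(p)|\in L$ satisfy
$\hat w_n(p)=0$ and $\hat w_n(p_n)>2\delta$. Passing to a further subsequence, we may
assume that $\hat w_m(p_n)<\delta$ whenever $m<n$. Put
\[
H_n=\{g\in G:w_n(g)>2\delta\text{ and }w_m(g)<\delta\text{ for all }m<n\}.
\]
Then $p_n\in\overline{H_nz}$. Since each $w_m$ is $1$-Lipschitz, the sets $H_n$ are at
mutual distance at least $\delta$. So $w=\rho(\cdot,\bigcup_{n\text{ even}}H_n)$ satisfies
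$\hat w(p_n)=0$ for even $n$ and $\hat w(p_n)\ge\delta$ for odd $n$. This contradicts the
continuity of $\hat w$ at $p$.

Now let $M$ be a minimal subflow of $S$. It is a factor of $\mathcal{M}(G)$, so it is
metrizable. Thus every sequence in $M$ has a $\partial$-convergent subsequence, and
$(M,\partial)$ is totally bounded. Given $A\in\F$, take $\varepsilon$ from Lemma
\ref{lem_bad}, and cover $M$ by open $\partial$-balls of radius $\varepsilon$ with centers
$p_1,\dots,p_r$.

Suppose that $\Ard(A)>r$, and take $d,K,u$ from Lemma \ref{lem_bad}. As $Gz$ is dense in
$S$, \eqref{eqn_bad} gives
\[
\min_{i\in[d]}\hat u_i(p)=0\qquad\text{and}\qquad
\max_{k\in K}\,\min_{i\in I}\hat u_i(\bar kp)\ge\varepsilon
\]
for all $p\in S$ and $1\le|I|\le r$. Choose $i_j$ with $\hat u_{i_j}(p_j)=0$, and let
$I=\{i_1,\dots,i_r\}$. Then $\min_{i\in I}\hat u_i<\varepsilon$ everywhere on the invariant
set $M$, which contradicts the second condition. So $\Ard(A)\le r$.
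\end{proof}

\end{document}
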